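# Non-uniqueness of elastodynamic slip under slip-weakening friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the slip-weakening model of earthquake rupture, the strength of a fault decreases with the slip accumulated on it. Solutions are unique in one space dimension, because the slip rate responds to the friction force through a bounded instantaneous term. In this paper we show that uniqueness fails in two and three dimensions. For every friction law that is smooth and has negative slope at zero slip, including the standard linear law, we construct two Lipschitz solutions with the same initial data and the same small Lipschitz body force. The material is homogeneous and the fault is planar. The direction of slip reverses infinitely often near the initial time. We also show that this feature is needed: in any dimension, a solution with bounded slip rate is unique if the direction of its friction force has uniformly bounded variation in time.

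## 1 Introduction

A model of a frictional interface has to specify how the strength of the interface changes as it slides. In the slip-weakening model [8, 13] the strength is a given function of the slip. Simulations of dynamic rupture commonly use a piecewise-linear function of the length of the slip path [1, 5]. The model is coupled to elastodynamics without viscosity, so it is not obvious that the initial state determines the motion.

For constant strength the problem is monotone and solutions are unique [6]. Two mechanisms of ill-posedness are known for other friction laws. A strength that falls steeply with the slip *rate* produces multiple solutions already in one dimension [10], and sliding between dissimilar materials can be ill-posed through changes of the normal stress [16]. Neither mechanism is present in slip weakening between identical materials. There, the linear instability of one-way sliding has a finite growth rate [3].

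The closest earlier work on well-posedness is by Ionescu, Nguyen and Wolf [9]. They let the strength depend on the magnitude of the current slip, which equals the path length until the direction of slip changes. They prove existence in two dimensions, but obtain uniqueness only with viscosity or for a one-dimensional shear problem. To our knowledge, uniqueness for the elastic problem in more than one dimension has remained open for both versions of the law.

Our starting point is an idea of Szalai [17]. He reduces a piecewise-smooth continuum model to a convolution equation for the switching force, and identifies the jump of the kernel at zero time, the *normal discontinuity gap*, as the quantity that decides uniqueness. His theory has a scalar switching parameter, such as the force at one contact point. On a fault there is a force at every point. The gap is still positive, and is known in seismology as radiation damping [7, 14]. However, it describes the response to a given wavelength only for a time proportional to that wavelength. The response to grazing waves is arbitrarily large.

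In this paper we show that repeated reversal of slip exposes this large response, and we use it to answer the uniqueness question negatively for the path-length law (theorem 4.1). The solutions lie in the phase space of Lipschitz displacements and bounded velocities, which is also the setting of [17], and in which the one-dimensional problem has unique solutions. We complement this with a uniqueness theorem in every dimension (theorem 3.2), which allows piecewise-linear laws.

Two further techniques are borrowed. Passing a solution from one frequency to the next along a sequence of shrinking time intervals is classical in counterexamples for linear equations [4, 15]. The logarithmic estimate in our uniqueness proof follows Yudovich [18] and Brezis and Gallouet [2].

Section 2 explains the role of the gap on an example. Section 3 defines solutions and states the uniqueness theorem. Section 4 constructs the two solutions. Two of the proofs are deferred to the appendices.

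## 2 The discontinuity gap through an example

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider antiplane shear of the body $\mathbb T\times(0,\infty)$, with a fault at $y=0$:

$$
u_{tt}=u_{xx}+u_{yy}+f,\qquad u_y|_{y=0}\in\mu(s)\operatorname{Sgn}(V),\qquad V=u_t|_{y=0},\qquad s=\int_0^t|V|\,dt'. \tag{2.1}
$$

Here $\operatorname{Sgn}(0)=[-1,1]$, and $\mu>0$ is the strength. The standard linear law is

$$
\mu(s)=\mu_d+(\mu_s-\mu_d)\max(1-s/s_c,\,0),\qquad \mu_s>\mu_d>0,\quad s_c>0. \tag{2.2}
$$

Suppose first that $f=0$ and that $u$ is independent of $x$. Then $u=\phi_1(t+y)+\phi_2(t-y)$, and on the fault

$$V+u_y=2\phi_1'(t)=:V_{\rm in}(t),$$

which is known from the initial data. The coefficient of $u_y$ in this relation is the gap. Because it is positive, the friction law can be solved for $V$, which gives

$$\dot s=\max(|V_{\rm in}|-\mu(s),\,0).$$

This equation has a unique solution for Lipschitz $\mu$, however often $V_{\rm in}$ changes sign.

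The rest of this section is motivation and is not used in the proofs. Suppose that two solutions both slip in the direction $\sigma(t)=\pm1$, and that their accumulated slips differ by $z$. If $\mu'=-b<0$, their friction forces differ by $\sigma bz$, while $z_t$ is $\sigma$ times the difference of the slip rates. A slowly varying $z$ therefore produces a force at the frequency of $\sigma$, and the response at that frequency is rectified back into $z$.

A force with wavenumber $k$ and frequency $\omega>k$ produces a slip rate that is larger by the factor $\omega/\sqrt{\omega^2-k^2}$. This factor takes the place of the gap. For $\omega=k+\gamma$ it is of order $\sqrt{k/\gamma}$, and it is established after a time $1/\gamma$. Equating it with the growth rate $\gamma$ suggests $\gamma\sim k^{1/3}$, which is unbounded.

Each Fourier mode separately still has unique solutions. To start from $z=0$ we need to transfer $z$ between modes. This will be done by letting one solution stick on a small patch of the fault.

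## 3 Slip-weakening models

We use a setting that includes (2.1) and elastodynamics in any dimension. We make the following assumptions.

**(A1)** $\mathcal V$ is a closed subspace of $H^1(\Omega;\mathbb R^m)$ that is dense in $L^2$. The bilinear form $\mathsf a$ on $\mathcal V$ is bounded, symmetric and non-negative, and $\mathsf a(v,v)+\|v\|_{L^2}^2\ge c\|v\|_{H^1}^2$. The fault $\Gamma$ has finite measure, and the linear slip map $\delta:\mathcal V\to L^2(\Gamma;\mathbb R^l)$ satisfies
$$\|\delta v\|_{L^2(\Gamma)}^2\le C\|v\|_{L^2}\|v\|_{H^1}.$$

**(A2)** The strength $\mu:[0,\infty)\to\mathbb R$ is Lipschitz, $\mu\ge\mu_{\min}>0$, and $\mu'$ has locally bounded variation.

By the Korn and trace inequalities, (A1) holds for linear elasticity on bounded Lipschitz bodies, with $\delta v$ the tangential trace or its jump. It also holds for (2.1). The law (2.2) satisfies (A2).

**Definition 3.1.** A *solution* on $[0,T]$ is a function $u\in L^\infty(0,T;\mathcal V)$ with $u_t\in L^\infty(0,T;L^2)$ and bounded slip rate $V=\partial_t\delta u$, for which there is a measurable $\sigma$ with $|\sigma|\le1$, $\sigma\cdot V=|V|$ and

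$$
\frac{d^2}{dt^2}(u,v)+\mathsf a(u,v)+\int_\Gamma\mu(s)\,\sigma\cdot\delta v=(f,v)\quad\text{for all }v\in\mathcal V,\qquad s=\int_0^t|V|\,dt'.
$$

We say that a bounded function $e$ on $\Gamma\times[0,T]$ has *uniformly bounded variation* if the total variation of $e(x,\cdot)$ is essentially bounded in $x$.

**Theorem 3.2.** *Assume (A1) and (A2). Two solutions $u_1,u_2$ with the same initial data and body force coincide if one of the following conditions holds:*

1. *$\sigma_2$ has uniformly bounded variation;*
2. *$V_i=e|V_i|$ for $i=1,2$, where $e$ is a unit vector field of uniformly bounded variation.*

*Proof.* See appendix A. ∎

**Remark 3.3.** Case 1 places no additional condition on $u_1$. Case 2 includes slip in a prescribed direction without reversal.

## 4 A planar fault with two solutions

**Theorem 4.1.** *Let $\mu$ satisfy (A2), be $C^\infty$ on some interval $[0,s_*]$, and have $\mu'(0)<0$. There exist $T>0$ and two solutions $u_1,u_2$ of (2.1) on $[0,T]$ with the same initial data and the same body force $f$, such that:*

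1. *$u_1$ and $u_2$ are Lipschitz in $(x,y,t)$ and vanish for $y\ge T$;*
2. *$f$ is Lipschitz, and its Lipschitz norm can be made arbitrarily small;*
3. *$V_i=\sigma(t)|V_i|$ for $i=1,2$, where $\sigma=\pm1$ changes sign finitely often on $[t,T]$ for each $t>0$;*
4. *$u_1\ne u_2$ on every time interval $(0,t)$.*

**Remark 4.2.** Extend $u_i$ oddly in $y$ and regard it as a displacement along the third coordinate axis. This gives a solution of three-dimensional isotropic elastodynamics, periodic along the fault, with slip $2u_i|_{y=0}$ and unchanged normal stress. After rescaling $\mu$, the theorem therefore also applies to isotropic slip-weakening Coulomb friction between two identical half-spaces under constant compression.

The proof consists of four steps.

1. Reduce the difference of two solutions to an equation on the fault, in which the second solution acts as a control.
2. Show that periodic reversal amplifies mode $k$ at a rate proportional to $k^{1/3}$.
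3. Combine a short stick phase with this amplification into one stage, which increases the difference by a prescribed factor.
4. Concatenate infinitely many stages, accumulating at $t=0$.

Throughout, $T\le1$, $b=-\mu'(0)$, and $\|\cdot\|$ is the norm of the algebra $H^3(\mathbb T)$. The projection onto Fourier modes $|j|\le K$ is $P_K$. We replace $\mu$ by a smooth function on $\mathbb R$ that has bounded derivatives and agrees with it on $[0,s_*]$. The slips we construct stay in this interval.

### 4.1 Reduction to the fault

For $g\in L^\infty(0,T;H^3(\mathbb T))$ we define two operators through their Fourier coefficients,

$$
(\mathcal Jg)_j(t)=\int_0^tJ_0(j(t-t'))g_j(t')\,dt',\qquad(\mathcal Kg)_j(t)=\int_0^tjJ_1(j(t-t'))g_j(t')\,dt',
$$

so that $\partial_t\mathcal Jg=g-\mathcal Kg$. The first term of this expression is the gap. For $\zeta>0$ the Bessel functions satisfy [12]

$$|J_0|,|J_1|,|J_1'|\le1,\qquad|J_0(\zeta)|,|J_1(\zeta)|\le\zeta^{-1/2},\qquad|J_1(\zeta)|\le\zeta/2.$$

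Hence, with $G=\sup_{[0,t]}\|g\|$,

$$
\|\mathcal Jg(t)\|\le tG,\qquad\|\mathcal Kg(t)\|_{H^2}+\|\partial_t\mathcal Kg(t)\|_{H^1}\le CG,\qquad\|(1-P_K)\mathcal Jg(t)\|\le2K^{-1/2}G. \tag{4.1}
$$

The solution $w$ of the wave equation with zero initial data and $-w_y|_{y=0}=g$ vanishes for $y\ge t$. For $y<t$ its Fourier coefficients are

$$
w_j(y,t)=\int_0^{t-y}J_0\Big(j\sqrt{(t-t')^2-y^2}\Big)\,g_j(t')\,dt'. \tag{4.2}
$$

Its trace on the fault is $\mathcal Jg$. Differentiating (4.2) in $t$ or $y$ gives $\pm g_j(t-y)$ plus an integral whose kernel is bounded by $j^2$. Therefore all first derivatives of $w$ are bounded in $H^1(\mathbb T)\subset L^\infty(\mathbb T)$, and $w$ is Lipschitz.

A *control* is a measurable triple $(\sigma,a,\varepsilon)$, where $\sigma(t)=\pm1$, and $a(x,t),\varepsilon(x,t)\ge0$ are bounded together with each of their $x$-derivatives. We require that

$$a\varepsilon=0,\qquad\varepsilon\le\mu(s_2),\qquad\text{where }s_2=\int_0^ta\,dt'.$$

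The *reduced equation* for $z(x,t)$ is

$$
z_t=\sigma V,\qquad V=g-\mathcal Kg,\qquad g=\sigma\big(\mu(s_2)-\mu(s_2+z)-\varepsilon\big). \tag{4.3}
$$

**Lemma 4.3.** *Let $z\in L^\infty(0,T;H^3)$ solve (4.3) with $z(0)=0$, and assume that*

$$a+\sigma V\ge0. \tag{4.4}$$

*Then (2.1) has two Lipschitz solutions $u_1,u_2$ with the same initial data and the same Lipschitz force. Their accumulated slips are $s_2+z$ and $s_2$.*

*Proof.* Let $h=\mu(s_2)-\varepsilon$ and define

$$
u_2=-\frac12\int_{\min(t+y,T)}^T\sigma(a+h)(x,t')\,dt'+\frac12\int_0^{\max(t-y,0)}\sigma(a-h)(x,t')\,dt'. \tag{4.5}
$$

This is a Lipschitz function of $(x,t+y)$ plus a Lipschitz function of $(x,t-y)$. It therefore solves the wave equation with the Lipschitz force $f=-\partial_x^2u_2$. On the fault, $\partial_tu_2=\sigma a$ and $\partial_yu_2=\sigma h$, so the accumulated slip is $s_2$. We have $|h|\le\mu(s_2)$, with $h=\mu(s_2)$ wherever $a>0$. Hence the friction law holds.

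Let $u_1=u_2+w$, with $w$ given by (4.2). The slip rate of $u_1$ is $\sigma(a+\sigma V)$. By (4.4) its modulus is $a+z_t$, so its accumulated slip is $s_2+z$. Its traction is $\sigma h-g=\sigma\mu(s_2+z)$, and the friction law holds again. ∎

It is convenient to write $g=\sigma(bz+r-\varepsilon)$, where

$$r=-z\int_0^1\big(\mu'(s_2+\vartheta z)-\mu'(0)\big)\,d\vartheta.$$

For $\|s_2\|,\|z\|\le1$ we have

$$
\|r\|\le C(\|s_2\|+\|z\|)\|z\|,\qquad\|g\|\le C_0(\|z\|+\|\varepsilon\|). \tag{4.6}
$$

On an interval that starts at $t_0$ and on which $\sigma$ is constant, (4.3) reads

$$z(t)=z(t_0)+\sigma\big(\mathcal Jg(t)-\mathcal Jg(t_0)\big). \tag{4.7}$$

This is a Volterra equation in $H^3$ with a bounded kernel and a locally Lipschitz nonlinearity. Thus, if $\sigma$ has finitely many reversals, (4.3) has a unique continuous solution for as long as $\|z\|\le1$.

### 4.2 Amplification of a single mode

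The linear part of (4.3) acts on mode $k$ through the equation

$$
\dot p(t)=bp(t)-b\,\sigma(t)\int_0^tkJ_1(k(t-t'))\,\sigma(t')p(t')\,dt'+\rho(t), \tag{4.8}
$$

where we have added a source $\rho$. Note that (4.8) is unchanged when $\sigma$ is replaced by $-\sigma$.

**Lemma 4.4.** *There are constants $c_1,C_1>0$, depending only on $b$, with the following properties for large $k$. Let $\gamma=c_1k^{1/3}$ and $\sigma(t)=\operatorname{sgn}\cos((k+\gamma)t)$.*

1. *If $p(0)=1$ and $\rho=0$, then $p(t)\ge2^{\gamma t-1}$ for all $t\ge0$.*
2. *If $p(0)=0$, then $|p(t)|\le2te^{C_1\gamma t}\sup|\rho|$.*

*Proof.* See appendix B. ∎

### 4.3 One stage

For large integers $n$ we set

$$
k_n=2^n,\qquad A_n=2^{-n^3},\qquad\theta_n=k_n^{-20},\qquad T_n=\frac{n^{5/2}}{c_1k_n^{1/3}},\qquad\tau_n=\sum_{m\ge n}(\theta_m+T_m).
$$

Note that $\tau_n\to0$.

**Definition 4.5.** A *history of level $n$* is a control with finitely many reversals on an interval $[0,t_n]$, where $0\le t_n\le\tau_n$, together with a solution $z$ of (4.3) that satisfies (4.4),

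$$
\|z\|\le A_n,\quad\|\varepsilon\|\le A_n,\quad\|a\|\le k_n^{62}A_n\quad\text{on }[0,t_n], \tag{4.9}
$$

and

$$\max_xz(x,t_n)\ge k_n^{-19}A_n. \tag{4.10}$$

We do not require that $z(0)=0$.

We fix $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. A *stage* starting at $t_0$ consists of two phases, in which $k=k_n$, $\theta=\theta_n$ and $\gamma=c_1k^{1/3}$.

In the *seeding phase*, $t_0<t<t_1=t_0+\theta$, the control is

$$
\sigma=\sigma_0,\qquad a=kA_n\Big(1-\psi\Big(\frac{x-x_0}{\theta}\Big)\Big),\qquad\varepsilon=\alpha A_{n+1}\theta^3\,\psi\Big(\frac{2(x-x_0)}{\theta}\Big). \tag{4.11}
$$

In the *amplification phase*, which starts at $t_1$ and lasts at most $T_n$, the control is

$$
\sigma=\sigma_1\operatorname{sgn}\cos\big((k+\gamma)(t-t_1)\big),\qquad a=kA_n,\qquad\varepsilon=0. \tag{4.12}
$$

The free parameters are $x_0\in\mathbb T$, $\sigma_0,\sigma_1\in\{\pm1\}$, $\alpha\in\{0,1\}$ and the end time.

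**Lemma 4.6.** *There is an $n_0$ such that, for $n\ge n_0$, every history of level $n+1$ extends by one stage to a history of level $n$.*

*Proof.* Write $A=A_{n+1}$ and $t_0=t_{n+1}$. All constants are independent of $n$ and of the history, and we take $n$ large whenever this is needed.

The controls (4.11) and (4.12) satisfy $a\varepsilon=0$, $\|\varepsilon\|\le A$ and $\|a\|\le Ck\theta^{-3}A_n\le k^{62}A_n$. Hence $\|s_2\|\le k^{62}A_n$ and $\varepsilon\le\mu(s_2)$. As long as $\|z\|\le A_n$, (4.1) and (4.6) give

$$
\|g\|\le CA_n,\qquad|V|\le CA_n,\qquad\|r\|\le Ck^{62}A_n^2\le\eta:=2^{-n^3/2}A. \tag{4.13}
$$

In particular, (4.4) holds wherever $a=kA_n$.

*The seeding phase is admissible.* While $\|z\|\le2A$, equations (4.1), (4.6) and (4.7) give

$$\|z(t)\|\le A+6C_0\tau_nA<2A.$$

So the solution exists on $[t_0,t_1]$, with $\|z\|\le2A$ and $\|g\|\le CA$. By (4.1), $z$ and $\mathcal Kg$ are Lipschitz in $(x,t)$ with constant $CA$.

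Using (4.10), we choose $x_0$ with $z(x_0,t_0)\ge(2k)^{-19}A$. We then choose $\sigma_0$ with $\sigma_0\,\mathcal Kg(x_0,t_0)\le0$. For $|x-x_0|\le2\theta$ and $t_0<t<t_1$ we obtain

$$
\sigma V=bz+r-\varepsilon-\sigma_0\mathcal Kg\ge b(2k)^{-19}A-C\theta A-C\eta>0.
$$

Elsewhere $a=kA_n$. Thus (4.4) holds for both values of $\alpha$.

*The seeding phase excites mode $k$.* Let

$$\langle v\rangle=\int_{\mathbb T}v\cos k(x-x_0)\,dx,\qquad p=\langle z\rangle.$$

Then

$$
\dot p=bp+\langle r\rangle-\langle\varepsilon\rangle-\sigma(t)\int_0^tkJ_1(k(t-t'))\langle g\rangle(t')\,dt'. \tag{4.14}
$$

For $\alpha=1$, the number $e=\langle\varepsilon\rangle$ satisfies $e\ge c\theta^4A$, because the cosine exceeds $1/2$ on the support of $\varepsilon$. In particular $\eta=o(e)$ as $n\to\infty$.

Let $D$ be the value of $p$ for $\alpha=1$ minus its value for $\alpha=0$. The two solutions agree before $t_0$, so (4.14) gives

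$$
|\dot D+e|\le b|D|+C\eta+k\int_{t_0}^t\big(b|D|+C\eta+e\big)\,dt',\qquad D(t_0)=0.
$$

Since $k\theta\to0$, it follows that $\sup|D|\le2\theta e$, and then that $D(t_1)=-\theta e(1+o(1))$. We can therefore fix $\alpha$ such that

$$|p(t_1)|\ge k^{-101}A. \tag{4.15}$$

*The amplification phase reaches the next level.* Suppose that, for both $\sigma_1=1$ and $\sigma_1=-1$, the norm of $z$ stays below $A_n$ on $[t_1,t_1+T_n]$. Let $\bar p$ be the average of the two corresponding functions $p$.

Split the integral in (4.14) at $t_1$. The part over $[0,t_1]$ is the same for both choices and is multiplied by $\sigma(t)$, so it cancels in the average. In the part over $[t_1,t]$ only the product $\sigma(t)\sigma(t')$ occurs, and this does not depend on $\sigma_1$. Hence $\bar p(t_1+\cdot)$ solves (4.8) with initial value $p(t_1)$ and a source $|\rho|\le Ck\eta$.

Since $\gamma T_n=n^{5/2}$, lemma 4.4 and (4.15) yield

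$$
|\bar p(t_1+T_n)|\ge\Big(k^{-101}2^{\,n^{5/2}-1}-Ck\,2^{-n^3/2}e^{C_1n^{5/2}}\Big)A.
$$

On the other hand, $|\bar p|\le CA_n=C\,2^{3n^2+3n+1}A$. This is a contradiction for large $n$.

We choose a sign $\sigma_1$ for which $\|z\|$ reaches $A_n$, and end the stage at the first time $t_n$ when it does. Then $t_1<t_n\le\tau_n$, and (4.4) and (4.9) hold.

*The final state has a large positive value.* The stage contains at most $k$ intervals on which $\sigma$ is constant. We sum (4.7) over these intervals and apply the last estimate in (4.1) with $K=k^3$. This gives

$$\|(1-P_K)z(t_n)\|\le A+Ck\,K^{-1/2}A_n\le A_n/2.$$

Therefore $\|P_Kz(t_n)\|\ge A_n/2$, and so $\|z(t_n)\|_{L^2}\ge ck^{-9}A_n$.

Let a subscript $0$ denote the spatial mean. The operator $\mathcal K$ vanishes on this mode, so $\dot z_0=bz_0+r_0-\varepsilon_0$, and hence $|z_0(t_n)|\le CA$. A nonzero function $v$ of mean zero satisfies

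$$\max v\ge\frac{\|v\|_{L^1}}{4\pi}\ge\frac{\|v\|_{L^2}^2}{4\pi\|v\|_{L^\infty}}.$$

Applying this to $v=z(t_n)-z_0(t_n)$, we find

$$\max_xz(x,t_n)\ge ck^{-18}A_n-CA\ge k^{-19}A_n,$$

which is (4.10). ∎

### 4.4 Concatenation of the stages

*Proof of theorem 4.1.* For $M>n_0$, take $t_{M+1}=0$ and let $z(0)$ be the positive constant of norm $A_{M+1}$. This is a history of level $M+1$. Repeated use of lemma 4.6 gives a history of level $n_0$, which we mark with the superscript $M$.

For each $n$, the parameters of stage $n$, including its start and end times, lie in a compact set. We pass to a diagonal subsequence along which all of them converge as $M\to\infty$. The limiting times satisfy

$$t_{n+1}+\theta_n\le t_n\le\tau_n,$$

so they are positive and decrease to zero. Put $T=t_{n_0+1}$. For large $M$ the histories are defined on $[0,T]$.

The controls converge for almost every $t$, in every $C^j(\mathbb T)$, to a triple $(\sigma,a,\varepsilon)$ that has the form (4.11), (4.12) on each $(t_{n+1},t_n)$. On stage $n$, the $j$th derivatives of $a$ and $\varepsilon$ in $x$ are bounded by $C_jk_n^{20j+1}A_n$, and this tends to zero as $n\to\infty$. Hence the limit is a control, and the convergence is bounded.

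The functions $z^M$ are bounded in $H^3$ and uniformly Lipschitz in time with values in $H^2$. Along a further subsequence they converge in $C([0,T];H^2)$ to some $z\in L^\infty(0,T;H^3)$. It follows that $g^M\to g$ in $L^1(0,T;H^2)$ and $V^M\to V$ in $L^1(0,T;H^1)$. Thus (4.3) and (4.4) hold in the limit.

We have $z(0)=0$, because $A_{M+1}\to0$. By (4.10) and the uniform Lipschitz bound,

$$\max_xz(x,t_n)\ge k_n^{-19}A_n>0\qquad\text{for every }n>n_0.$$

Lemma 4.3 now gives two solutions whose accumulated slips differ at every time $t_n$. This proves property 4. Properties 1 and 3 follow from (4.2), (4.4), (4.5) and the form of $\sigma$.

Finally, increasing $n_0$ makes $z$, $a$, $\varepsilon$ and $s_2$ arbitrarily small in $H^3$, and makes the first three $x$-derivatives of $a$ and $h$ arbitrarily small in $L^\infty$. Hence both slips stay in $[0,s_*]$, and $f=-\partial_x^2u_2$ has property 2. ∎

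**Remark 4.7.** The two solutions satisfy case 2 of theorem 3.2 with $e=\sigma(t)$, except that the variation of $e$ is infinite near $t=0$. The bound on the variation therefore cannot be removed from that theorem.

## 5 Conclusion

We have shown that slip weakening with accumulated slip does not determine the motion of an elastic body in two or three dimensions, even for the linear law on a homogeneous planar fault. A positive discontinuity gap gives uniqueness in one dimension. On an extended fault, reversals of slip couple the accumulated slip to grazing waves, whose response is not bounded by the gap. If the friction direction has uniformly bounded variation, solutions with bounded slip rate are unique in every dimension.

Our example uses an incident wave with infinitely many velocity jumps and a small nonzero body force. We have not decided whether uniqueness can fail for smooth data or with $f=0$. The construction also relies on the path-length law. It does not apply to the law of [9], for which uniqueness with reversing slip remains open.

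## Appendix A. Proof of theorem 3.2

Let $w=u_1-u_2$, $z=s_1-s_2$ and $\mu_i=\mu(s_i)$, and define

$$E=\tfrac12\|w_t\|_{L^2}^2+\tfrac12\mathsf a(w,w).$$

We extend $w$ by zero to negative times, mollify its equation in time and test with the mollified velocity. The tractions and slip rates are bounded, so we can pass to the limit. For almost every $t$ this gives

$$
E(t)+\int_\Gamma\int_0^t(\mu_1\sigma_1-\mu_2\sigma_2)\cdot(V_1-V_2)=0. \tag{A.1}
$$

**Estimate at a point of the fault.** Put $q=\int_0^t(|V_1|-\sigma_2\cdot V_1)\,dt'$, which is non-decreasing. The integrand in (A.1) equals

$$
(\mu_1-\mu_2)z_t+\mu_1\big(|V_2|-\sigma_1\cdot V_2\big)+\mu_2q_t\ \ge\ (\mu_1-\mu_2)z_t+\mu_{\min}q_t.
$$

We have $\mu_1-\mu_2=\beta z$, where

$$\beta=\int_0^1\mu'\big(\vartheta s_1+(1-\vartheta)s_2\big)\,d\vartheta.$$

The argument of $\mu'$ is bounded and non-decreasing in time. By (A2), $\beta$ therefore has uniformly bounded variation. Integration by parts gives

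$$\Big|\int_0^t\beta zz_t\,dt'\Big|\le C\sup_{[0,t]}z^2.$$

In case 1 we have $z_t=\sigma_2\cdot\partial_t\delta w+q_t$, and in case 2 we have $z_t=e\cdot\partial_t\delta w$. Another integration by parts shows, in both cases, that

$$\sup_{[0,t]}|z|\le C\sup_{[0,t]}|\delta w|+q(t).$$

Since $q(t)\le2t\|V_1\|_{L^\infty}$, the term $\mu_{\min}q$ absorbs $Cq^2$ for small $t$. Equation (A.1) then implies

$$
E(t)\le C\int_\Gamma\sup_{[0,t]}|\delta w|^2. \tag{A.2}
$$

**Trace estimate.** Reflect $w$ evenly about time $t$ and extend it by zero outside $[0,2t]$. Let $\hat w(\omega)$ be the Fourier transform in time of the result. By (A1), for $t\le1$,

$$
\int(1+|\omega|)\|\delta\hat w\|_{L^2(\Gamma)}^2\,d\omega\le C\int\big((1+\omega^2)\|\hat w\|_{L^2}^2+\|\hat w\|_{H^1}^2\big)\,d\omega\le CY(t),
$$

where $Y(t)=\int_0^tE\,dt'$. Boundedness of the slip rates gives $\int\omega^2\|\delta\hat w\|_{L^2(\Gamma)}^2\,d\omega\le C$.

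We bound the supremum in (A.2) by $C\int|\delta\hat w|\,d\omega$, split this integral at $|\omega|=L\ge2$, and apply the Cauchy–Schwarz inequality to both parts. The result is

$$\dot Y\le C(\log L)\,Y+C/L,\qquad Y(0)=0.$$

Hence $Y(t)\le CtL^{Ct-1}$. Letting $L\to\infty$ shows that $w=0$ on a short time interval. The length of this interval depends only on bounds that hold on all of $[0,T]$, so finitely many repetitions complete the proof. ∎

## Appendix B. Proof of lemma 4.4

**Part 1.** Let $g=b\sigma p$, and let $w(y,t)$ solve

$$w_{tt}-w_{yy}+k^2w=0,\qquad-w_y(0,t)=g,$$

with zero initial data. By (4.2) and (4.8), $w_t(0,t)=\sigma\dot p$. The energy

$$E=\frac12\int_0^\infty(w_t^2+w_y^2+k^2w^2)\,dy$$

therefore satisfies $\dot E=g\,w_t(0,t)=bp\dot p$, so that

$$E=\tfrac b2(p^2-1). \tag{B.1}$$

As $E\ge0$ and $p$ is continuous, we have $p\ge1$ for all $t$.

The cosine transform $W(\xi,t)=\int_0^\infty w\cos\xi y\,dy$ solves $\ddot W+\omega^2W=g$, where $\omega=\sqrt{k^2+\xi^2}$. Plancherel's theorem gives

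$$
E(t)=\frac1\pi\int_k^\infty|\hat g(\omega)|^2\frac{\omega\,d\omega}{\sqrt{\omega^2-k^2}},\qquad\hat g(\omega)=\int_0^te^{i\omega t'}g(t')\,dt'.
$$

For $\gamma\le k$, the weight is at least $\sqrt{k/(8\gamma)}$ on $(k,k+2\gamma)$. Hence

$$\int_k^{k+2\gamma}|\hat g|^2\,d\omega\le C\sqrt{\gamma/k}\;E(t). \tag{B.2}$$

Let $N=k+\gamma$. We use the non-negative Fejér kernel

$$\kappa(\zeta)=\Big(\frac{\sin(\zeta/2)}{\zeta/2}\Big)^2=\int_{-1}^1(1-|\nu|)e^{i\nu\zeta}\,d\nu.$$

Since $\sigma(t')\cos Nt'=|\cos Nt'|$, the Cauchy–Schwarz inequality, (B.1) and (B.2) yield

$$
b\int_0^t|\cos Nt'|\,\kappa(\gamma(t'-t))\,p(t')\,dt'=\operatorname{Re}\int_{-1}^1(1-|\nu|)e^{-i\nu\gamma t}\hat g(N+\gamma\nu)\,d\nu\le C(\gamma k)^{-1/4}\sqrt b\;p(t).
$$

Assume that $t\ge1/\gamma$ and $N/\gamma\ge2\pi$. The integrand on the left is non-negative. On $[t-1/\gamma,t]$ we have $\kappa\ge0.9$, and the integral of $|\cos Nt'|$ is at least $1/(\pi\gamma)$. Therefore

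$$
p(t)\ge c\sqrt b\,k^{1/4}\gamma^{-3/4}\min_{[t-1/\gamma,\,t]}p=c\sqrt b\,c_1^{-3/4}\min_{[t-1/\gamma,\,t]}p,
$$

with an absolute constant $c$. We fix $c_1$ so small that the factor in front of the minimum is at least $2$. Induction gives $p(t)\ge2^m$ for $t\ge m/\gamma$, which proves part 1.

**Part 2.** Let $\Lambda=C_1\gamma$ and $Q=\sup_{t'\le t}e^{-\Lambda t'}|p(t')|$. Inserting $|kJ_1(kt)|\le\sqrt{k/t}$ into (4.8) and integrating gives

$$Q\le t\sup|\rho|+\frac b\Lambda\Big(1+\sqrt{\pi k/\Lambda}\Big)Q.$$

For sufficiently large $C_1$, the coefficient of $Q$ on the right is at most $1/2$ for all $k\ge1$. This proves part 2. ∎

## References

1. D. J. Andrews, Rupture velocity of plane strain shear cracks. *J. Geophys. Res.* 81 (1976), 5679–5687.
2. H. Brezis and T. Gallouet, Nonlinear Schrödinger evolution equations. *Nonlinear Anal.* 4 (1980), 677–681.
3. M. Campillo and I. R. Ionescu, Initiation of antiplane shear instability under slip dependent friction. *J. Geophys. Res.* 102 (1997), 20363–20371.
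4. F. Colombini, E. Jannelli and S. Spagnolo, Non-uniqueness in hyperbolic Cauchy problems. *Ann. of Math.* 126 (1987), 495–524.
5. S. M. Day, L. A. Dalguer, N. Lapusta and Y. Liu, Comparison of finite difference and boundary integral solutions to three-dimensional spontaneous rupture. *J. Geophys. Res.* 110 (2005), B12307.
6. G. Duvaut and J.-L. Lions, *Inequalities in Mechanics and Physics*. Springer, 1976.
7. P. H. Geubelle and J. R. Rice, A spectral method for three-dimensional elastodynamic fracture problems. *J. Mech. Phys. Solids* 43 (1995), 1791–1824.
8. Y. Ida, Cohesive force across the tip of a longitudinal-shear crack and Griffith's specific surface energy. *J. Geophys. Res.* 77 (1972), 3796–3805.
9. I. R. Ionescu, Q.-L. Nguyen and S. Wolf, Slip-dependent friction in dynamic elasticity. *Nonlinear Anal.* 53 (2003), 375–390.
10. I. R. Ionescu and J.-C. Paumier, On the contact problem with slip rate dependent friction in elastodynamics. *Eur. J. Mech. A Solids* 13 (1994), 555–568.
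11. *NIST Digital Library of Mathematical Functions*, chapter 10.
12. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. Cambridge University Press, 1944. See also [11].
13. A. C. Palmer and J. R. Rice, The growth of slip surfaces in the progressive failure of over-consolidated clay. *Proc. R. Soc. Lond. A* 332 (1973), 527–548.
14. G. Perrin, J. R. Rice and G. Zheng, Self-healing slip pulse on a frictional surface. *J. Mech. Phys. Solids* 43 (1995), 1461–1495.
15. A. Pliś, A smooth linear elliptic differential equation without any solution in a sphere. *Comm. Pure Appl. Math.* 14 (1961), 599–617.
16. K. Ranjith and J. R. Rice, Slip dynamics at an interface between dissimilar materials. *J. Mech. Phys. Solids* 49 (2001), 341–361.
17. R. Szalai, Model reduction of non-densely defined piecewise-smooth systems in Banach spaces. arXiv:1509.08040.
18. V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid. *USSR Comput. Math. Math. Phys.* 3 (1963), 1407–1456.
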